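\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dyson's spike for arbitrary edge weight distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the behavior at zero of the expected spectral measure $\mu_H$ of a Schroedinger operator with i.i.d.\ edge weights $a_i$, for every nondegenerate weight distribution. Let $\Theta(L)$ be the expected time for the range of the random walk with steps $\log|a_2/a_1|$ to exceed $L$. We prove that $\mu_H(-\eps,\eps)^{-1/2}=2\,\Theta(|\log\eps|)^{1/2}+O(1)$. No moments or regularity are assumed, and the error term is optimal. We deduce that finite variance of $\log|a_i|$ is necessary for Dyson's law, characterize the weights whose spike varies regularly in $|\log\eps|$, and compute the constants. This proves predictions of Krishna and Bhatt. As an application, we obtain exact spectral asymptotics for random walks on iterated wreath products.
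\end{abstract}

\tableofcontents

\section{Introduction}

We consider the operator on $\Z$ given by
\[
(Hf)(i)=a_{i-1}f(i-1)+a_if(i+1),
\]
where the edge weights $a_i$ are random, real and nonzero. We ask how much mass its expected spectral measure $\mu_H$ puts near zero. Throughout, $0<\eps\le1$ and $L=|\log\eps|$.

Dyson \cite{dyson} found, for an exactly solvable family of weights, that $\mu_H(-\eps,\eps)$ decays only like $L^{-2}$. Eggarter and Riedinger \cite{er} explained this spike heuristically, using a random walk between a reflecting and an absorbing barrier. Kotowski and Vir\'ag \cite[Theorem 1.1]{kv} proved that
\begin{equation}\label{eq:kv}
\mu_H(-\eps,\eps)\sim\frac{\sigma^2}{L^2},\qquad\sigma^2=\Var\log|a_1|,
\end{equation}
for all i.i.d.\ weights with $0<\sigma^2<\infty$, and also treated a class of dependent weights. De Moor, Sadel and Schulz-Baldes \cite{dss} obtained the error term $O(L^{-3})$ for bounded $\log|a_i|$, within a larger family of chains. Related expansions for the random field Ising chain, under moment assumptions, appear in \cite{cggh}. For $\sigma^2=\infty$ we know only of nonrigorous work, by Krishna and Bhatt \cite{kb} and by Bernard and Texier \cite{bt}.

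We show that a single formula covers every distribution. Define
\[
X_k=\log\left|\frac{a_{2k}}{a_{2k-1}}\right|,\qquad S_n=\sum_{k=1}^nX_k,\qquad D_n=\max_{0\le k\le n}S_k-\min_{0\le k\le n}S_k,
\]
and let
\[
\Theta(L)=\E\min\{n:D_n>L\}=\sum_{n\ge0}\Pp(D_n\le L).
\]

\begin{theorem}\label{th:main}
Let the $a_i$ be i.i.d.\ and nonzero, with $|a_1|$ not almost surely constant. There is a constant $C$ such that for all $\eps\in(0,1]$,
\begin{equation}\label{eq:main}
\left|\frac1{\sqrt{\mu_H(-\eps,\eps)}}-2\sqrt{\Theta(|\log\eps|)}\right|\le C.
\end{equation}
In particular, $\mu_H(-\eps,\eps)\sim1/(4\Theta(|\log\eps|))$ as $\eps\to0$.
\end{theorem}

The distribution may be discrete, and $\log|a_i|$ may have arbitrarily heavy tails on both sides. The bound $C$ cannot be replaced by $o(1)$, see Remark \ref{rm:optimal}.

The next three theorems make the formula explicit, under the same assumptions. They use the truncated variance
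\[
\sigma^2(L)=\tfrac12\,\E\min(X_1^2,L^2)=\int_0^Lx\,\Pp(|X_1|>x)\,dx,
\]
which increases to $\sigma^2\in(0,\infty]$.

\begin{theorem}\label{th:bounds}
We have
\[
\frac16\le\liminf_{\eps\to0}\frac{L^2\mu_H(-\eps,\eps)}{\sigma^2(L)}\le\limsup_{\eps\to0}\frac{L^2\mu_H(-\eps,\eps)}{\sigma^2(L)}\le1,
\]
and both constants are attained. In particular, $L^2\mu_H(-\eps,\eps)\to\infty$ if $\sigma^2=\infty$.
\end{theorem}

\begin{theorem}\label{th:rv}
Let $\alpha\in[0,2]$. The function $L\mapsto\mu_H(-e^{-L},e^{-L})$ is regularly varying at infinity with index $-\alpha$ if and only if $\sigma^2(L)$ is regularly varying with index $2-\alpha$. In that case
\[
\mu_H(-\eps,\eps)\sim\kappa_\alpha\frac{\sigma^2(L)}{L^2},\qquad\kappa_\alpha=\frac{\Gamma(1+\alpha)\,\Gamma(2-\frac\alpha2)}{2\,\Gamma(1+\frac\alpha2)}.
\]
\end{theorem}

No other index can occur, by Theorem \ref{th:bounds}. For $\alpha>0$, the condition says that $X_1$ is in the domain of attraction of an $\alpha$-stable law. For example, if $\Pp(|\log|a_1||>x)\sim cx^{-\alpha}$, then
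\begin{equation}\label{eq:kb}
\mu_H(-\eps,\eps)\sim
\begin{cases}
\dfrac{\Gamma(\alpha)\Gamma(1-\frac\alpha2)}{\Gamma(\frac\alpha2)}\cdot\dfrac c{L^\alpha},&0<\alpha<2,\\[3mm]
\dfrac{2c\log L}{L^2},&\alpha=2.
\end{cases}
\end{equation}
For a specific family of densities, Krishna and Bhatt predicted the first line, with a constant given by simulation, and conjectured the form of the second \cite[(35), (36)]{kb}. In their example with $\alpha=2$ one has $c=9$, and their numerical prefactor was $18\pm2$.

When the variance is finite, we get the order of the error in \eqref{eq:kv}.

\begin{theorem}\label{th:rate}
Let $\sigma^2<\infty$ and $\Delta(L)=\E[X_1^2\min(|X_1|,L)]$. There are $c,C>0$ such that for $L\ge1$,
\[
c\,\Delta(L)-C\le L^3\Big(\frac{\sigma^2}{L^2}-\mu_H(-\eps,\eps)\Big)\le C\Delta(L).
\]
Thus the error in \eqref{eq:kv} is $O(L^{-3})$ if and only if $\E|\log|a_1||^3<\infty$.
\end{theorem}

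These results need independence. For arbitrary stationary weights we prove less, namely that the spike is governed by a crossing rate (Proposition \ref{prop:stationary}).

Weights with $\sigma^2=\infty$ arise naturally from groups. Let $\Gamma_0=\Z$, with generator $t_0$, and let $\Gamma_k=\Gamma_{k-1}\wr\Z$, with $t_k$ generating the acting copy of $\Z$. Identify $\Gamma_{k-1}$ with the lamp group at the origin, and define switch-walk operators $A_k\in\Z[\Gamma_k]$ by
\[
A_0=t_0+t_0^{-1},\qquad A_k=A_{k-1}t_k+t_k^{-1}A_{k-1}.
\]

\begin{theorem}\label{th:groups}
For every $k\ge1$, the spectral measure of $A_k$ satisfies
\[
\mu_{A_k}(-\eps,\eps)\sim\frac{\pi^2}{12}\cdot\frac{(2\log L)^{k-1}}{(k-1)!\,L^2}.
\]
\end{theorem}

The case $k=1$ follows from \cite{kv}. Group ring elements with more mass near zero are known \cite{grab}; the point here is the exact asymptotics.

The link between small eigenvalues and crossings of $S_n$ comes from \cite{er,kv}, and renewal theory and optional stopping were applied to this problem in \cite{dss}. We do not pass to a scaling limit to prove Theorem \ref{th:main}. Instead, we use the exact expected crossing time of the discrete walk as a test function for the eigenvalue recursion. It is adapted to the step distribution, which is why no moments are needed.

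Section \ref{sec:process} proves Theorem \ref{th:main}. In Section \ref{sec:zero} we analyze $\Theta$, deduce Theorems \ref{th:bounds}--\ref{th:rate}, and discuss dependent weights. Section \ref{sec:groups} contains the application to groups.

\section{The eigenvalue process and the reflected walk}\label{sec:process}

Put $b_i=-\log|a_i|$, so that $X_k=b_{2k-1}-b_{2k}$ is symmetric. Fix an integer $m$ such that
\[
\Pp(|b_1|\le m)\ge\tfrac12,\qquad\Pp(X_1\ge1/m)\ge1/m.
\]
In this section, constants $C$ depend only on $m$. We write $V(L)=\sqrt{\Theta(L)}\ge1$.

\subsection{The expected spectral measure and a renewal time}

For a finite set $I\subset\Z$, let $N(I)$ be the number of eigenvalues in $(-\eps,\eps)$ of the restriction of $H$ to $I$. As in \cite[Section 2.1]{kv}, $\mu_H$ is the limit, in Kolmogorov distance, of the expected empirical eigenvalue distributions of the restrictions to $[1,n]$, $n=2^k$. Hence $\mu_H(-\eps,\eps)=\lim\E N([1,n])/n$. For bounded weights, $\mu_H$ is the expected spectral measure of $H$ at $\delta_0$.

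The spectrum of each restriction is symmetric. So $N(I)=|I|-2P(I)$, where $P(I)$ counts the eigenvalues that are at least $\eps$. By Cauchy interlacing, deleting a site lowers $P$ by $0$ or $1$. Therefore \emph{deleting a site changes $N$ by exactly $\pm1$}. Define
\[
T=\min\{k\ge1:N([1,2k])>0\}.
\]
The event $\{T=k\}$ depends only on $a_1,\dots,a_{2k-1}$.

\begin{lemma}\label{lm:renewal}
If $\E T<\infty$, then $|\mu_H(-\eps,\eps)^{-1}-2\E T|\le1$.
\end{lemma}

\begin{proof}
Keep the block $[1,2T]$, delete the next site, and repeat from site $2T+2$. The cycle lengths are i.i.d.\ copies of $2T+1$, and each block has $N\ge2$ by parity. If $r$ cycles fit in $[1,n]$, then $N([1,n])\ge2r-r=r$. The elementary renewal theorem gives $\mu_H(-\eps,\eps)\ge1/(2\E T+1)$.

Next, keep the possibly empty block $[1,2T-2]$, delete the next site, and repeat from site $2T$. The new cycle uses only $a_{2T},a_{2T+1},\dots$, so the cycle lengths are i.i.d.\ copies of $2T-1$. Every initial segment of a block has $N=0$ if its size is even, and so $N=1$ if its size is odd. If $r$ cycles fit in $[1,n]$, then $N([1,n])\le r+1$. Thus $\mu_H(-\eps,\eps)\le1/(2\E T-1)$.
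\end{proof}

\subsection{The eigenvalue recursion}

Both $\mu_H(-e^{-L},e^{-L})$ and $\Theta(L)$ are right continuous in $L$. In proving Theorem \ref{th:main}, we may therefore discard countably many $\eps$ and assume that, almost surely, $\eps$ is not an eigenvalue of the restriction to any $[1,n]$.

Gaussian elimination for $\eps-H$ on $[1,n]$ has the nonzero pivots
\[
d_1=\eps,\qquad d_{i+1}=\eps-a_i^2/d_i.
\]
By Sylvester's law of inertia, exactly $P([1,n])$ of $d_1,\dots,d_n$ are negative. A negative pivot is followed by one larger than $\eps$. By induction, $d_1,\dots,d_{2T-1}$ alternate in sign, and $T$ is the first $k$ with $d_{2k}>0$.

Write $d_{2k+1}=\eps e^{2Y_k}$ for $0\le k<T$, so that $Y_0=0$. For $1\le k\le T$ put
\[
U_k=Y_{k-1}+b_{2k-1},\qquad y_k=U_k-b_{2k}=Y_{k-1}+X_k.
\]
Then $d_{2k}=\eps(1-e^{2(L-U_k)})$. Hence $T$ is the first $k$ with $U_k>L$. For $1\le k<T$ we have $U_k<L$ and
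\begin{equation}\label{eq:recursion}
Y_k=\tfrac12\log\big(1+e^{2y_k'}\big),\qquad\text{where }y_k'=y_k-\tfrac12\log\big(1-e^{-2(L-U_k)}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:dominate}
Y_k\ge(Y_{k-1}+X_k)^+\qquad(1\le k<T).
\end{equation}
So $Y_k$ follows the random walk, with an extra upward push near $0$ and near $L$.

\subsection{Crossings and the reflected walk}

Let $R_n=(R_{n-1}+X_n)^+$ and $\tau_L=\min\{n\ge0:R_n>L\}$. This time has exponential tails, because a long enough run of steps of size at least $1/m$ reaches above $L$. Unless stated otherwise $R_0=0$, so that $R_n=S_n-\min_{k\le n}S_k$.

Let $g_L(x)$ be the mean of $\tau_L$ when $R_0=x^+$. This function is nonincreasing, constant on $(-\infty,0]$, and zero on $(L,\infty)$. Put $\A f(x)=\E f(x+X_1)-f(x)$. The Markov property and monotonicity give
\begin{equation}\label{eq:generator}
\A g_L=-1\text{ on }[0,L],\qquad\A g_L\le0\text{ on }(-\infty,L],\qquad\A g_L\ge-1\text{ on }\R.
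\end{equation}
Let $G_L(B)=\E\#\{n<\tau_L:R_n\in B\}$ and $\pi_L=G_L/g_L(0)$, a probability measure on $[0,L]$. For bounded $f$ that is constant on $(-\infty,0]$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\E f(R_{\tau_L})-f(0)=\int\A f\,dG_L.
\end{equation}
Finally, let $\zeta_L$ be the exit time of $S$ from $[0,L]$, and put
\[
u_L=\E\zeta_L,\qquad p_L=\Pp(S_{\zeta_L}>L),\qquad u_L'=\sum_{n\ge0}\Pp(S_1,\dots,S_n\in(0,L]).
\]

The next lemma collects classical fluctuation identities. Part (a) goes back to Page \cite{page} and Kemp \cite{kemp}, and (c) is a form of Siegmund duality \cite{siegmund}.

\begin{lemma}\label{lm:identities}
For $L\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $g_L(0)=2\Theta(L)=u_L/p_L$ and $g_L(L)=2u_L$. Also, $u_L\pi_L=\sum_n\Pp(S_n\in\cdot\,,\ n<\zeta_L)$.
\item[(b)] $\Theta(L)=u_Lu_L'$, and $\sum_n\E[f(R_n);D_n\le L]=\Theta(L)\int f\,d\pi_L$ for bounded $f$.
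\item[(c)] $G_L[0,y]=g_L(L-y)$ for $0\le y\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When $D_n$ first exceeds $L$, the walk is at a new maximum or a new minimum, each with probability $\frac12$. In the first case this time equals $\tau_L$. In the second, $\tau_L$ has not yet occurred and $R_n=0$. So $g_L(0)=\Theta(L)+\frac12g_L(0)$.

The processes $R$ and $S$ agree before $\zeta_L$. At that time $R$ exceeds $L$ with probability $p_L$, and otherwise restarts from $0$. Hence $p_LG_L=\sum_n\Pp(S_n\in\cdot\,,\ n<\zeta_L)$, and $p_Lg_L(0)=u_L$. Starting from $L$ instead, symmetry gives $g_L(L)=u_L+p_Lg_L(0)=2u_L$.

(b) Split $S_0,\dots,S_n$ at the first time $j$ at which its minimum is attained. Then $D_n\le L$ means that $S_i-S_j\in(0,L]$ for $i<j$ and $S_i-S_j\in[0,L]$ for $i\ge j$. The two pieces are independent, and the first one, read backwards, is a copy of $S$. So the sum equals $u_L'u_L\int f\,d\pi_L$. Taking $f=1$ gives $\Theta(L)=u_Lu_L'$.

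(c) The event $\{\tau_L>n,\ R_n\le y\}$ says that $S_j-S_i\le L$ for $i\le j\le n$, and $S_n-S_i\le y$ for $i\le n$. Reversing the order of the steps turns the second condition into $S_j\le y$ for $j\le n$. The resulting event is $\{\tau_L>n\}$ for $R_0=L-y$. Now sum over $n$.
\end{proof}

Up to constants, the following is Pruitt's estimate for exit times \cite{pruitt}.

\begin{lemma}\label{lm:theta}
For $L>0$ we have $\Theta(L)\le1/\Pp(|X_1|>L)$ and
\[
\frac{L^2}{4\sigma^2(L/\sqrt2)}\le\Theta(L)\le\frac{3L^2}{2\sigma^2(L)}.
\]
In particular, $\Theta(y)\le C(1+y)^2$ for all $y\ge0$.
\end{lemma}

\begin{proof}
A step of absolute value larger than $L$ makes the range exceed $L$, which gives the first claim. By symmetry, $\A f(x)=\E\,\delta(x,|X_1|)$, where $\delta(x,y)=\frac12(f(x+y)+f(x-y))-f(x)$.

Take $f(x)=\min((x^+/L)^2,1)$. Since $f(x)-x^2/L^2$ is concave, $\delta\le y^2/L^2$. Since $f$ is nondecreasing with values in $[0,1]$, also $\delta\le\frac12$. So \eqref{eq:dynkin} gives $1\le2\Theta(L)\cdot2\sigma^2(L/\sqrt2)/L^2$.

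Now take $f(x)=\frac13(x^+/L)^2$ for $x\le L$ and $f(x)=1$ for $x>L$. Let $x\in[0,L]$ and $y\ge0$. If $x+y>L$, then $\delta\ge\frac12-\frac13$. Otherwise $\delta=y^2/(3L^2)$ for $y\le x$, and $\delta=(y^2+2xy-x^2)/(6L^2)$ for $y>x$. In all cases $\delta\ge\frac16\min(y^2/L^2,1)$, so \eqref{eq:dynkin} gives $1\ge2\Theta(L)\cdot\sigma^2(L)/(3L^2)$. The last claim follows from $\sigma^2(1)\ge m^{-3}$.
\end{proof}

\begin{lemma}\label{lm:estimates}
For $L,y\ge0$ and $x\in\R$:
\begin{enumerate}
\item[(a)] $p_L\ge1/(2V(L))$;
\item[(b)] $g_L(x)-g_L(x+y)\le g_L(L-y)\le C(1+y)V(L)$;
\item[(c)] $g_L(0)-g_L(y)\le2\Theta(y)\le C(1+y)^2$;
\item[(d)] $V(L+y)\le V(L)+C(1+y)$;
\item[(e)] $\E g_L(L-2-b_1)\le CV(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $u_L'\le u_L$. Splitting at the last visit to $0$ gives $u_L=u_L'\sum_n\Pp(S_n=0,\ n<\zeta_L)$. The sum is at most $1/\Pp(X_1<0)\le m$. By Lemma \ref{lm:identities}(b), $u_L'\le V(L)$ and $u_L\le\sqrt m\,V(L)$. Since $p_L=1/(2u_L')$, we get (a).

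Run reflected walks from $x^+$ and $(x+y)^+$ with the same steps. They stay within distance $y$, so the lower one is above $L-y$ when the upper one first exceeds $L$. This is the first inequality in (b). By \eqref{eq:generator}, $g_L(x)\ge\frac1mg_L(x-\frac1m)$ for $x\le L$. Hence $g_L(L-1)\le m^mg_L(L)\le CV(L)$. The first inequality, used $\lceil y\rceil$ times with increment $1$, now gives the second.

Waiting until $R$ exceeds $y$ gives $g_L(0)\le g_y(0)+g_L(y)$, which is (c). In the same way,
\[
2V(L+y)^2-2V(L)^2\le g_{L+y}(L)\le C(1+y)V(L+y),
\]
which implies (d). Finally, (e) follows from (b) and
\[
g_L(L-2-m)\ge\E g_L(L-2-m+b_1-b_2)\ge\Pp(b_1\le m)\,\E g_L(L-2-b_2).\qedhere
\]
\end{proof}

\subsection{Upper and lower bounds on the renewal time}

\begin{proposition}\label{prop:upper}
$\E T\le2\Theta(L)+CV(L)$.
\end{proposition}

\begin{proof}
Let $K=L+m$. By \eqref{eq:dominate}, $Y_k\ge R_k$ for $k<T$. If $k<T$, $R_k>K$ and $b_{2k+1}\ge-m$, then $T=k+1$. The last condition is independent of the first two and has probability at least $\frac12$. Thus
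\[
\sum_{k\ge0}\Pp(k<T,\ R_k>K)\le2.
\]
On $[0,K]$ we have $1+\A g_K=0$. For $x>K$ we have $1+\A g_K(x)\le1+\E g_K(K+X_1)=g_K(K)$. Summing the expected increments of $k+g_K(R_k)$ up to time $T\wedge n$ gives
\[
\E(T\wedge n)\le g_K(0)+2g_K(K).
\]
By Lemma \ref{lm:estimates}(b) and (d), the right side is at most $2\Theta(L)+CV(L)$.
\end{proof}

For the lower bound, we need to know how often the process is pushed.

\begin{lemma}\label{lm:visits}
For $x\ge1$,
\[
\E\#\{1\le k<T:U_k\ge L-x\}\le Cx^2,\qquad\E\#\{1\le k<T:Y_k\le x\}\le Cx^2V(L).
\]
\end{lemma}

\begin{proof}
Let $n=\lceil2\Theta(2x)\rceil\le Cx^2$. Then $\Pp(D_n\le2x)\le\Theta(2x)/n\le\frac12$, so by symmetry
\begin{equation}\label{eq:escape}
\Pp\big(\max_{j\le n}S_j>x\big)\ge\tfrac14.
\end{equation}
For events $E_k$, let $E_k'$ be the event that $E_k$ occurs and no $E_l$ with $l\ge k+n$ occurs. At most $n$ of the $E_k'$ occur. So if $\Pp(E_k')\ge p\,\Pp(E_k)$ for all $k$, then $\sum_k\Pp(E_k)\le n/p$.

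First let $E_k=\{k<T,\ U_k\ge L-x\}$, which depends on $b_1,\dots,b_{2k-1}$. For $j<T$ we have $U_{j+1}\ge U_j+b_{2j+1}-b_{2j}$. The increments $b_{2j+1}-b_{2j}$, $j\ge k$, are i.i.d.\ copies of $X_1$, independent of $E_k$. If their partial sums exceed $x$ within $n$ steps, then $T\le k+n$ on $E_k$. By \eqref{eq:escape} we can take $p=\frac14$.

Now let $E_k=\{k<T,\ Y_k\le x\}$, which depends on $b_1,\dots,b_{2k}$. By \eqref{eq:dominate}, $Y_j\ge S_j-S_k$ for $k\le j<T$. Consider the following three successive requirements:
\begin{itemize}
\item $S_j-S_k$, $j\ge k$, first exceeds $x$ at a time $j_1\le k+n$;
\item $S_j-S_{j_1}$, $j\ge j_1$, leaves $[0,L+m]$ upwards, at a time $j_2$;
\item $b_{2j_2+1}\ge-m$.
\end{itemize}
They hold with probability at least $\frac18p_{L+m}$, independently of $E_k$. When they hold on $E_k$, we have $T\le j_2+1$, and $Y_j>x$ for $j_1\le j<T$. So we can take $p=\frac18p_{L+m}$. By Lemma \ref{lm:estimates}(a) and (d), $1/p\le CV(L)$.
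\end{proof}

\begin{proposition}\label{prop:lower}
$\E T\ge2\Theta(L)-CV(L)$.
\end{proposition}

\begin{proof}
Write $V=V(L)$ and $g(y)=\int_{y-1}^yg_L(x)\,dx$. This function is nonincreasing and equals $2\Theta(L)$ on $(-\infty,0]$. It satisfies $g(y)\le g_L(y-1)$ and $\A g\ge-1$. By Lemma \ref{lm:estimates}(b) and (c), almost everywhere
\begin{equation}\label{eq:lipschitz}
|g'(y)|=g_L(y-1)-g_L(y)\le C\min\big(V,(1+y^+)^2\big).
\end{equation}
The step $X_k$ is independent of $Y_{k-1}$ and of $\{T\ge k\}$. Since $g$ is bounded and $\E T<\infty$, we obtain $\E\sum_{k=1}^T(g(y_k)-g(Y_{k-1}))\ge-\E T$. Rearranging,
\begin{equation}\label{eq:telescope}
2\Theta(L)\le\E T+\E g(y_T)+\E\sum_{1\le k<T}\big(g(y_k)-g(y_k')\big)+\E\sum_{1\le k<T}\big(g(y_k')-g(Y_k)\big).
\end{equation}
We show that each of the last three terms is at most $CV$.

\emph{The final step.} We have $y_T>L-b_{2T}$. The variable $b_{2T}$ has the law of $b_1$, because $\{T=k\}$ is independent of $b_{2k}$. So $\E g(y_T)\le CV$ by Lemma \ref{lm:estimates}(e).

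\emph{The push near $L$.} Let $k<T$. If $L-U_k\ge1$, then $y_k'-y_k\le e^{-2(L-U_k)}$ by \eqref{eq:recursion}, and we apply \eqref{eq:lipschitz}. If $L-U_k<1$, we use $g(y_k)\le g_L(L-2-b_{2k})$ and Lemma \ref{lm:estimates}(e). In both cases,
\[
\E\big[g(y_k)-g(y_k')\mid b_1,\dots,b_{2k-1}\big]\le CVe^{-(L-U_k)}.
\]
By Lemma \ref{lm:visits}, $\E\sum_{1\le k<T}e^{-(L-U_k)}\le C\sum_{x=1}^\infty x^2e^{-x}\le C$.

\emph{The push near $0$.} By \eqref{eq:recursion}, $Y_k\le|y_k'|+\frac12\log2$, and
\[
0\le Y_k-(y_k')^+=\tfrac12\log\big(1+e^{-2|y_k'|}\big)\le e^{-2Y_k}.
\]
Since $g(y_k')=g((y_k')^+)$, the bound \eqref{eq:lipschitz} gives $g(y_k')-g(Y_k)\le C(1+Y_k)^2e^{-2Y_k}\le Ce^{-Y_k}$. By Lemma \ref{lm:visits}, $\E\sum_{1\le k<T}e^{-Y_k}\le CV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lm:renewal} and Propositions \ref{prop:upper} and \ref{prop:lower} give
\begin{equation}\label{eq:inverse}
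\big|\mu_H(-\eps,\eps)^{-1}-4\Theta(L)\big|\le CV(L).
\end{equation}
Dividing by $\mu_H(-\eps,\eps)^{-1/2}+2V(L)$ gives \eqref{eq:main}. The last assertion holds because $\Theta(L)\to\infty$.
\end{proof}

\section{The expected spectral measure at zero}\label{sec:zero}

From now on, constants may depend on the distribution of the weights.

\subsection{Universal bounds}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
The inequalities follow from Theorem \ref{th:main} and Lemma \ref{lm:theta}. The constant $1$ is attained when $\sigma^2<\infty$, by \eqref{eq:kv}.

For the constant $\frac16$, let $b_1$ take the value $\ell_j=2^{j^3}$ with probability $\rho_j$ proportional to $2^{-j^2}$, $j\ge1$. Consider $O(1/\rho_j)$ steps of the walk. With probability tending to one, no value above $\ell_j$ appears and no step involves $\ell_j$ twice. The smaller values contribute $O(\ell_{j-1}/\rho_j)=o(\ell_j)$ in total. So $S_{\lfloor t/(2\rho_j)\rfloor}/\ell_j$ converges to a simple random walk with jump rate one.

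Fix $\delta\in(0,1)$ and let $L_j=(1+\delta)\ell_j$. The range of the limit walk exceeds $1+\delta$ after mean time $1+2=3$. By Fatou's lemma, $\liminf2\rho_j\Theta(L_j)\ge3$. Also $\sigma^2(L_j)\sim\rho_j\ell_j^2$. The lower limit in the theorem is therefore at most $(1+\delta)^2/6$, for every such $\delta$.
\end{proof}

\subsection{Regular variation}

The main task is to recover the step distribution from $\Theta$. We first recover $\pi_L$. Equation \eqref{eq:range} below is a probabilistic analogue of the Szeg\H{o} recursion, and the argument is in the spirit of Kasahara's Tauberian theorem for strings \cite{kasahara}. For the standard facts on regular variation that we use, see \cite[Chapter 1]{bgt}.

\begin{lemma}\label{lm:beta}
Let $\Theta$ be regularly varying with index $\alpha=2\gamma>0$. As $L\to\infty$, the image of $\pi_L$ under $x\mapsto x/L$ converges weakly to the $\mathrm{Beta}(\gamma,\gamma+1)$ distribution.
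\end{lemma}

\begin{proof}
We claim that for bounded $f$,
\begin{equation}\label{eq:range}
\Theta(L)\int f\,d\pi_L=\int_{[0,L]}\int\frac{f(x)+f(r-x)}2\,\pi_r(dx)\,d\Theta(r),
\end{equation}
where $d\Theta$ has an atom of size $\Theta(0)$ at $0$. The left side is $\sum_n\E[f(R_n);D_n\le L]$, by Lemma \ref{lm:identities}(b). Call $k$ a record time if $k=0$ or $D_k>D_{k-1}$. At a record time with $D_k=r$, the walk is at an endpoint of the interval of length $r$ that it has spanned, and it stays in this interval until the next record. This stretch contributes $u_r\int f(x)\,\pi_r(dx)$ to the sum if the endpoint is the lower one. It contributes $u_r\int f(r-x)\,\pi_r(dx)$ if the endpoint is the upper one. The reflection $S\mapsto-S$ exchanges the two cases. So \eqref{eq:range} holds with the measure $u_r\sum_k\Pp(k\text{ is a record time},\ D_k\in dr)$ in place of $d\Theta(r)$. Taking $f=1$ shows that this measure is $d\Theta$.

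Let $M_k(L)=\int x^k\,\pi_L(dx)$. Let $\beta$ have the stated Beta distribution, and put $\beta_k=\E\beta^k$. Then $\E(1-\beta)^k=(1+k/\gamma)\beta_k$. We prove by induction that $M_k(L)\sim\beta_kL^k$, which implies the lemma. The case $k=0$ is trivial. For $k\ge1$, write
\[
\int(r-x)^k\,\pi_r(dx)=(-1)^kM_k(r)+Q_k(r).
\]
Here $Q_k$ involves only lower moments. By the induction hypothesis,
\[
Q_k(r)\sim\big(1+k/\gamma-(-1)^k\big)\beta_kr^k.
\]
If $k$ is odd, \eqref{eq:range} gives $\Theta(L)M_k(L)=\frac12\int_{[0,L]}Q_k\,d\Theta$. Since $\int_{[0,L]}r^k\,d\Theta(r)\sim\frac\alpha{\alpha+k}L^k\Theta(L)$, the claim follows.

If $k$ is even, \eqref{eq:range} gives $d(\Theta M_k)=(M_k+\frac12Q_k)\,d\Theta$. By the product rule, this means $\Theta(r-)\,dM_k(r)=\frac12Q_k(r)\,d\Theta(r)$ on $(0,\infty)$. Since $\Theta(r-)\sim\Theta(r)$, we get
\[
M_k(L)\sim\frac{k\beta_k}\alpha\int_{(0,L]}r^k\,d\log\Theta(r)=\frac{k^2\beta_kL^k}\alpha\int_0^1t^{k-1}\log\frac{\Theta(L)}{\Theta(tL)}\,dt\sim\beta_kL^k.
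\]
The last step is dominated convergence, as $1\le\Theta(L)/\Theta(tL)\le6/t^2$ by Lemma \ref{lm:theta}.
\end{proof}

\begin{proposition}\label{prop:tauber}
If $\Theta$ is regularly varying with index $\alpha\in[0,2]$, then $\Theta(L)\sigma^2(L)/L^2\to1/(4\kappa_\alpha)$.
\end{proposition}

\begin{proof}
For $\alpha=0$, Lemma \ref{lm:theta} gives
\[
\frac{L^2}{2\Theta(\sqrt2L)}\le\sigma^2(L)\le\int_0^L\frac{x\,dx}{\Theta(x)}.
\]
Both sides are asymptotic to $L^2/(2\Theta(L))$, and $\kappa_0=\frac12$.

Let $\alpha=2\gamma>0$. Define $\nu_L(t)=\Theta(L)\Pp(|X_1|>Lt)$ and $\omega_L(dt)=t\nu_L(t)\,dt$. By Lemma \ref{lm:theta},
\[
\nu_L(t)\le\frac{\Theta(L)}{\Theta(tL)},\qquad\omega_L[0,t]=\frac{\Theta(L)\sigma^2(tL)}{L^2}\le\frac{3t^2\,\Theta(L)}{2\,\Theta(tL)}.
\]
By Helly's theorem, any sequence $L\to\infty$ has a subsequence along which $\nu_L\to\nu$ pointwise and $\omega_L\to\omega=s\delta_0+t\nu(t)\,dt$ weakly on each interval $[0,\lambda]$. Here $\nu$ is nonincreasing, $\nu(t)\le t^{-\alpha}$, and $s\le\frac32t^{2-\alpha}$ for all $t>0$. In particular $s=0$ unless $\alpha=2$. It suffices to show that $\omega[0,1]=1/(4\kappa_\alpha)$.

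Fix $\lambda>0$ and a smooth function $w$ with compact support in $(0,\lambda)$. Apply \eqref{eq:dynkin} at level $\lambda L$ to $f(x)=\int_{-\infty}^{x/L}w$. By symmetry of $X_1$, this gives
\[
\int w=\frac{\Theta(\lambda L)}{\Theta(L)}\iint\frac{w(x+t)-w(x-t)}t\,\omega_L(dt)\,\pi_{\lambda L}(L\,dx).
\]
The integrand extends continuously to $t=0$, with value $2w'(x)$. It vanishes for $x\in[0,\lambda]$ and $t\ge\lambda$. So Lemma \ref{lm:beta} lets us pass to the limit. Put
\[
\varphi(x)=x^{\gamma-1}(\lambda-x)^\gamma\,\mathbf 1_{(0,\lambda)}(x),\qquad B=\frac{\Gamma(\gamma)\Gamma(1+\gamma)}{\Gamma(1+\alpha)}.
\]
The limiting identity is
\[
B\int w=2s\int w'\varphi+\int_0^\lambda\nu(t)\int w(y)\big(\varphi(y-t)-\varphi(y+t)\big)\,dy\,dt.
\]
The first term on the right equals $2s\int w$, since either $s=0$ or $\varphi(x)=\lambda-x$ on $(0,\lambda)$. Fubini's theorem applies to the second, because $\varphi$ is integrable and is smooth near the support of $w$. As $w$ is arbitrary, for almost every $y\in(0,\lambda)$,
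\[
2s+\int_0^\lambda\big(\varphi(y-t)-\varphi(y+t)\big)\nu(t)\,dt=B.
\]

Let $y\uparrow\lambda$ through such points. For $t\le\lambda/4$ we use dominated convergence. Indeed, $\varphi$ is $\gamma$-H\"older on $[\lambda/4,\infty)$, and $t^\gamma\nu(t)$ is integrable at $0$: it is at most $t^{-\gamma}$ if $\gamma<1$, and it is the density of $\omega$ if $\gamma=1$. For $t>\lambda/4$ we use boundedness of $\nu$ and continuity of translation in $L^1$. We obtain the Abel equation
\begin{equation}\label{eq:abel}
2s+\int_0^\lambda(\lambda-t)^{\gamma-1}t^\gamma\nu(t)\,dt=B\qquad\text{for all }\lambda>0.
\end{equation}
If $\gamma=1$, this forces $\nu=0$ and $s=B/2=\frac14$, as required. If $\gamma<1$, then $s=0$. Multiplying \eqref{eq:abel} by $(x-\lambda)^{-\gamma}$ and integrating over $\lambda\in(0,x)$ gives
\[
\Gamma(\gamma)\Gamma(1-\gamma)\int_0^xt^\gamma\nu(t)\,dt=\frac{Bx^{1-\gamma}}{1-\gamma}.
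\]
Thus $\nu(t)=\frac{\Gamma(1+\gamma)}{\Gamma(1+\alpha)\Gamma(1-\gamma)}\,t^{-\alpha}$, and $\omega[0,1]=\int_0^1t\nu(t)\,dt=1/(4\kappa_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rv}]
By Theorem \ref{th:main} and Proposition \ref{prop:tauber}, one implication remains. Suppose that $\sigma^2(L)$ is regularly varying with index $2-\alpha$. We must show that $\Theta$ is regularly varying with index $\alpha$.

Put $n(L)=L^2/\sigma^2(L)$. The monotone density theorem gives $n(L)\Pp(|X_1|>L)\to2-\alpha$. If $\alpha=0$, the first two bounds in Lemma \ref{lm:theta} give $\Theta(L)\sim n(L)/2$, and we are done.

If $\alpha>0$, then $\E[X_1^2;|X_1|\le L]\sim\alpha\sigma^2(L)$. So $X_1$ is in the domain of attraction of a symmetric $\alpha$-stable law, with $n(L)$ steps corresponding to the spatial scale $L$ \cite[XVII.5]{feller}. By Skorokhod's functional limit theorem \cite{skorokhod}, $S_{\lfloor tn(L)\rfloor}/L$ converges in the $J_1$ topology to a symmetric $\alpha$-stable process. Let $D(t)$ be its range on $[0,t]$. By scaling, $\Pp(D(t)=1)=0$ for all but countably many $t$. Hence
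\[
\frac{\Theta(L)}{n(L)}=\int_0^\infty\Pp\big(D_{\lfloor tn(L)\rfloor}\le L\big)\,dt\longrightarrow\int_0^\infty\Pp(D(t)\le1)\,dt.
\]
Dominated convergence applies because, for $r=\lceil2\Theta(L)\rceil\le Cn(L)$, we have $\Pp(D_{jr}\le L)\le\Pp(D_r\le L)^j\le2^{-j}$. The limit is positive and finite by Lemma \ref{lm:theta}.
\end{proof}

To apply the theorem, note that for $\delta\in(0,1)$,
\[
(2-o(1))\,\Pp(|b_1|>(1+\delta)x)\le\Pp(|X_1|>x)\le2\Pp(|b_1|>(1-\delta)x)+\Pp(|b_1|>\delta x)^2.
\]
So whenever the tail of $|b_1|$ is regularly varying,
\begin{equation}\label{eq:tails}
\Pp(|X_1|>x)\sim2\,\Pp(|b_1|>x).
\end{equation}
Integrating this gives $\sigma^2(L)$, and \eqref{eq:kb} follows.

\subsection{Finite variance}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Write $X=X_1$, so that $\E X^2=2\sigma^2$. Formula \eqref{eq:dynkin} remains valid for $f(x)=(x^+)^2$, and $\A f(x)=2\sigma^2-\E((X-x)^+)^2$ for $x\ge0$. Therefore $4\sigma^2\Theta(L)-L^2=I_1+I_2$, where
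\[
I_1=\int\E((X-x)^+)^2\,G_L(dx),\qquad I_2=\E R_{\tau_L}^2-L^2=\int\E\big[(x+X)^2-L^2;\ x+X>L\big]\,G_L(dx).
\]
Let $L\ge1$ and $0<y\le L$. By Lemma \ref{lm:theta}, $V(L)$ is of order $L$. Lemmas \ref{lm:identities}(c) and \ref{lm:estimates} give
\[
cyL\le G_L[0,y]\le C(1+y)L,\qquad G_L(L-y,L]\le C(1+y)^2.
\]
For the lower bound, sum Lemma \ref{lm:estimates}(b) over $x=0,y,\dots,\lfloor L/y\rfloor y$ to get $g_L(0)\le(2L/y)\,g_L(L-y)$.

Put $\bar X=\min(|X|,L)$. By the symmetry of $X$,
\[
\tfrac18\E\big[X^2G_L[0,\bar X/2]\big]\le I_1\le\E\big[X^2G_L[0,\bar X]\big],\qquad0\le I_2\le C\,\E\big[(1+\bar X)^2(2L|X|+X^2)\big].
\]
Since $\Delta(L)\ge\Delta(1)>0$, it follows that $cL\Delta(L)\le I_1+I_2\le CL\Delta(L)$. By \eqref{eq:inverse},
\[
c\Delta(L)-C\le\frac1L\Big(\frac{\sigma^2}{\mu_H(-\eps,\eps)}-L^2\Big)\le C\Delta(L).
\]
Multiply by $L^2\mu_H(-\eps,\eps)$, which stays between two positive constants for $L\ge1$. Finally, $\Delta$ is bounded if and only if $\E|X|^3<\infty$, which is equivalent to $\E|b_1|^3<\infty$.
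\end{proof}

\begin{remark}\label{rm:optimal}
Let $\sigma^2<\infty$. Multiplying all weights by $e$ leaves $\Theta$ unchanged and replaces $\mu_H(-\eps,\eps)$ by $\mu_H(-\eps/e,\eps/e)$. If the left side of \eqref{eq:main} tended to zero for both distributions, we would get $V(L+1)-V(L)\to0$. This contradicts $V(L)\sim L/(2\sigma)$.
\end{remark}

\subsection{Dependent weights}

Now let $(a_i)$ be any stationary sequence of nonzero weights. For $i<j$ with $j-i$ odd, put
\[
\Sigma(i,j)=b_i-b_{i+1}+\dots+b_{j-1}.
\]
An \emph{$L$-chain} of length $k$ is a sequence of sites $i_0<\dots<i_k$ with odd gaps such that $\Sigma(i_{r-1},i_r)>L$ for $1\le r\le k$. Let $C_n(L)$ be the maximal length of an $L$-chain in $[1,n]$.

Suppose that one chain ends at $j$, and another starts at a site $i\ge j$ of the same parity. They can be glued so that their lengths add: keep $j$ if $b_j-b_{j+1}+\dots-b_{i-1}\ge0$, and keep $i$ otherwise. If the parities differ, first drop one link. So the maximal length is additive over adjacent intervals, up to an error of $1$. Hence the crossing rate $c(L)=\lim\E C_n(L)/n$ exists, and $|\E C_n(L)-nc(L)|\le1$.

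The following is an analogue of \cite[Proposition 1.2]{kv}, with no error term for exceptional weights.

\begin{proposition}\label{prop:stationary}
For all stationary nonzero weights and all $n\ge1$,
\[
c(L+\log2)\le\mu_H(-\eps,\eps)\le c(L-\log n)+4/n.
\]
If one of $c(L)$ and $\mu_H(-e^{-L},e^{-L})$ is regularly varying, then the two are asymptotically equivalent.
\end{proposition}

\begin{proof}
Take an $(L+\log2)$-chain $i_0<\dots<i_k$ in $[1,n]$. For $0<r<k$, let $f_r$ be supported on the sites of $(i_{r-1},i_{r+1})$ with the parity of $i_r$, with $f_r(i_r)=1$ and $Hf_r=0$ on $(i_{r-1},i_{r+1})$. Then $Hf_r$ is supported on $i_{r-1}$ and $i_{r+1}$. Its absolute values there are $e^{-\Sigma(i_{r-1},i_r)}$ and $e^{-\Sigma(i_r,i_{r+1})}$, both less than $\eps/2$. The $f_r$ have disjoint supports, so $\|Hf\|<\eps\|f\|$ for all nonzero $f$ in their span. Thus $N([1,n])\ge k-1$, which gives the lower bound.

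For the upper bound, use the second decomposition in the proof of Lemma \ref{lm:renewal}. If $r$ cycles fit in $[1,n]$, then $N([1,n])\le r+1$. Consider one of the first $r-1$ cycles, starting at $i$, and let $j$ be the start of the next one. The restriction of $H$ to $[i,j]$ has even size and an eigenvalue in $(-\eps,\eps)$. So its inverse has an entry of absolute value greater than $e^L/n$. The nonzero entries of this inverse have absolute values $e^{\Sigma(i',j')}$, where $i\le i'<j'\le j$, $i'\equiv i$ and $j'\equiv j$ modulo $2$. Gluing these links gives $C_n(L-\log n)\ge r-1$. Deleting every $(n+1)$st site and using stationarity, we get
\[
n\mu_H(-\eps,\eps)\le\E N([1,n])+1\le\E C_n(L-\log n)+3\le nc(L-\log n)+4.
\]
If either function is regularly varying with index $-\alpha$, take $n=\lceil L^{\alpha+1}\rceil$ to get the last claim.
\end{proof}

\section{Spectral measures for groups}\label{sec:groups}

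The spectral measure $\mu_A$ of a self-adjoint group ring element $A$ is the measure whose $n$th moment is the coefficient of the identity in $A^n$. The next correspondence is stated in \cite[Section 4.3]{kv}, where it is attributed to Grabowski and Vir\'ag. We include the short proof.

\begin{lemma}\label{lm:wreath}
Let $\lambda\in\R[\Lambda]$ be self-adjoint, and let $A=\lambda t+t^{-1}\lambda\in\R[\Lambda\wr\Z]$, where $t$ generates $\Z$. Then $\mu_A=\mu_H$, where the weights of $H$ are i.i.d.\ with law $\mu_\lambda$.
\end{lemma}

\begin{proof}
The elements $\lambda_i=t^i\lambda t^{-i}$ lie in different lamp groups, and $t^iA=\lambda_it^{i+1}+\lambda_{i-1}t^{i-1}$. So the coefficient of the identity in $A^n$ is a sum over closed walks of length $n$ on $\Z$ from $0$. A walk that crosses the edge $\{i,i+1\}$ exactly $n_i$ times contributes $\prod_i\int x^{n_i}\,d\mu_\lambda$. The same sum computes $\E\langle\delta_0,H^n\delta_0\rangle$. Both measures have compact support, so they coincide.
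\end{proof}

\begin{proof}[Proof of Theorem \ref{th:groups}]
The measure $\mu_{A_0}$ is the law of $2\cos\theta$, with $\theta$ uniform. From the Fourier series $\log|2\cos\theta|=\sum_{n\ge1}(-1)^{n+1}\cos(2n\theta)/n$ we get $\sigma^2=\pi^2/12$. This gives the case $k=1$.

Suppose that $\mu_{A_k}(-\eps,\eps)\sim c_k(\log L)^{k-1}/L^2$. Weights with law $\mu_{A_k}$ are then bounded and almost surely nonzero, and they satisfy $\Pp(|b_1|>x)\sim c_k(\log x)^{k-1}/x^2$. By \eqref{eq:tails},
\[
\sigma^2(L)\sim\frac{2c_k}k(\log L)^k.
\]
Lemma \ref{lm:wreath} and Theorem \ref{th:rv} with $\alpha=2$ give the claim for $k+1$, with $c_{k+1}=2c_k/k$.
\end{proof}

\end{document}
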